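\documentclass[oneside]{amsart}
\usepackage{geometry,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\EO}{\mathit{EO}}
\newcommand{\MU}{\mathit{MU}}
\newcommand{\BP}{\mathit{BP}}
\newcommand{\GL}{\mathit{GL}_1}
\newcommand{\BGL}{\mathit{BGL}_1}
\newcommand{\bgl}{\mathit{bgl}_1}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\sm}{\wedge}
\newcommand{\OS}[2]{\underline{#1}_{#2}}

\begin{document}
\title[Orientations over Wilson Spaces]{Orientations over Wilson Spaces for Height $p-1$ Real $E$ Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Write $\EO$ for the real $E$ theory of height $p-1$ at an odd prime $p$. We give a short proof of Chatham's theorem that every sphere bundle over the Wilson space $Y_{4p-4}$ is $\EO$-orientable. In fact, every map $\Omega^\infty\Sigma^{2k}\MU\to\BGL\EO$ is null when $k\geq p$. The proof filters the source by extended powers of a complex with $p$ cells, whose cohomology is computed by a norm argument. We also show by example that sparsity of cells, on which the original argument relies, is not enough to imply orientability.
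\end{abstract}
\maketitle

\section{Introduction}
Let $R$ be an $E_\infty$ ring. A sphere bundle $f\colon Z\to\BGL S$ over a connected space is $R$-orientable if the unit of $R$ extends over the Thom spectrum $Mf$. A familiar example is the $\mathit{KO}$-orientation of the universal bundle over $\mathit{BSU}$. At an odd prime $p$, the role of $\mathit{KO}$ passes to the real $E$ theory $\EO$ of height $p-1$, and the role of $\mathit{BSU}$ passes to the Wilson space $Y_{4p-4}$. Hovey and Ravenel \cite{HR} asked whether the standard bundle over this space is $\EO$-orientable. Chatham's answer \cite[Theorem 1.1]{Ch} is the following.

\begin{thm}\label{main}
For every map $f\colon Y_{4p-4}\to\BGL S$, the $\EO$-modules $\EO\sm Mf$ and $\EO\sm (Y_{4p-4})_+$ are equivalent, and the unit $S\to\EO$ extends to a map $Mf\to\EO$.
\end{thm}

The argument in \cite{Ch} splits both modules one cell at a time and then matches the summands. We never analyze the Thom spectrum. We show that the group containing the obstruction is zero. Write $\OS{X}{m}=\Omega^\infty\Sigma^mX$.

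\begin{thm}\label{vanishing}
Let $k\geq p$, and let $Y$ be a retract of $\OS{\MU}{2k}$, of its $p$-localization, or of its $p$-completion. Then every map $Y\to\BGL\EO$ is null. Every map of spectra $\Sigma^{2k}\MU\to\bgl\EO$ is also null.
\end{thm}

The idea is to build Wilson spaces out of a complex $A$ with $p$ cells instead of out of spheres. The $E$-homology of $A$ has a basis permuted freely by $C_p$. Extended powers of $A$ therefore have permutation bases too, and this forces their first $\EO$-cohomology to vanish. These extended powers are suspensions, so they cannot distinguish $\BGL\EO$ from the additive delooping of $\EO$. Finally, they are the layers of a stable filtration of $\Omega^\infty(\MU\sm\Sigma^{2i}A)$, which has $Y_{2p+2i}$ as a retract.

Two of the ingredients come from closely related work. The complex $A$ is an unstable model for a shift of Chatham's spectrum $X_p$, and the freeness of the $C_p$ action is proved in \cite[\S3]{Ch}. We reprove it using projective space, in the spirit of Bhattacharya and Chatham \cite{BC}. Hahn, Raksit and Wilson \cite[\S\S3.1--3.2]{HRW} used $E_\infty$ cell structures on Wilson spaces to construct maps to even $E_\infty$ rings. Our filtration is theirs with $A$ in place of a sphere.

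We need no Hurewicz images, no splitting theory for $\EO$-modules and no computation of the homology of $Y_{4p-4}$. Some change of method is also necessary. In \cite[\S5.4]{Ch}, Theorem~\ref{main} is deduced from the assertion that every sphere bundle over a $2p$-connective space with cells in dimensions divisible by $2p-2$ is $\EO$-orientable. Proposition~\ref{example} is a counterexample to that assertion. All references to \cite{Ch} are to the arXiv version.

\subsection*{Background}
Throughout, $p$ is odd and $n=p-1$. Let $\Gamma$ be the Honda formal group of height $n$ over $\F_{p^n}$, let $E$ be its Morava $E$ theory, and let $\m\subset E_0$ be the maximal ideal. The group $\operatorname{Aut}(\Gamma)$ acts on $E$ by $E_\infty$ maps. Choose an element $\zeta$ of order $p$ and a maximal finite subgroup $G$ containing $C_p=\langle\zeta\rangle$, and put $\EO=E^{hG}$. The index of $C_p$ in $G$ is $n^2$, which is prime to $p$, so the transfer makes $\EO$ a retract of $E^{hC_p}$. In Theorem~\ref{main}, the sphere may be integral, $p$-local or $p$-complete, and the Wilson space may be $p$-local or $p$-complete.

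We use the same symbol for a pointed space and its suspension spectrum. The free $E_\infty$ ring on a spectrum $V$ is
\[\PP V=\bigvee_{r\geq0}D_rV,\qquad D_rV=(V^{\sm r})_{h\Sigma_r}.\]
For a connective spectrum $X$, put $S[X]=\Sigma^\infty_+\Omega^\infty X$. We use the following published results.

\begin{enumerate}
\item[(F1)] The functor $X\mapsto S[X]$ from connective spectra to $E_\infty$ rings is left adjoint to $\mathit{gl}_1$. A bundle $f\colon Z\to\BGL S$ is $R$-orientable if and only if the composite $Z\to\BGL R$ is null, and in that case $R\sm Mf\simeq R\sm Z_+$ as $R$-modules. If $f$ is an infinite loop map, a nullhomotopy of the corresponding map of spectra into $\bgl R=\Sigma\mathit{gl}_1R$ gives an $E_\infty$ map $Mf\to R$ \cite{ABGHR}.

\item[(F2)] If $0<k\leq 1+p+\dots+p^h$, then $\OS{\BP\langle h\rangle}{2k}$ is a retract of $\OS{\BP}{2k}$ \cite{Wi}. The Wilson space $Y_{2k}$ has this form, so it is a retract of the $p$-localization of $\OS{\MU}{2k}$.

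\item[(F3)] The $p$-localization of the space $\Sigma\CP^N$ is a wedge of $n$ simply connected spaces, the $i$th of which carries the homology in the degrees $2m+1$ with $m\equiv i\pmod n$ \cite{MNT}.

\item[(F4)] The module $E^*(B\Sigma_r)$ is free of finite rank on classes of degree zero \cite[Theorem 3.2]{St}; see also \cite{HKR,Hu}. By the K\"unneth formula, the same holds for finite products of symmetric groups.

\item[(F5)] (Hopkins and Miller; see \cite[\S2]{Na} or \cite[\S2.4]{HMS}.) Modulo transfers on the zero line, the homotopy fixed point spectral sequence for $E^{hC_p}$ has $E_2$ page $\F_{p^n}[\alpha,\beta,\delta^{\pm1}]/(\alpha^2)$. The classes $\alpha,\beta,\delta$ have stems $2n-1$, $2pn-2$, $2p$ and filtrations $1,2,0$, and $\beta$ detects $\beta_1\in\pi_*S_{(p)}$. Up to units, the nonzero differentials are
\begin{align*}
d_{2n+1}(\beta^i\delta^j)&=\alpha\beta^{i+n}\delta^{j-n^2} &&\text{for } j\not\equiv0\pmod p,\\
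d_{2n^2+1}(\alpha\beta^i\delta^j)&=\beta^{i+n^2+1}\delta^{j-n^3} &&\text{for } j\equiv-1\pmod p.
\end{align*}
\end{enumerate}

Theorem~\ref{vanishing} uses only one consequence of (F5):
\begin{equation}\label{gap}
\pi_{-1}E^{hC_p}=0.
\end{equation}
Indeed, the odd stems are spanned by the classes $\alpha\beta^i\delta^j$ with $i\geq0$. Such a class lies in stem $-1$ when $n+i(pn-1)+pj=0$. Then $i\equiv n\pmod p$, so $i\geq n$. The class is hit by the first differential if $j\not\equiv-1\pmod p$, and it supports the second otherwise.

We also record an elementary observation. Subtracting $1$ identifies the identity component of $\GL R$ with the zero component of $\Omega^\infty R$. For a \emph{connected} pointed space $U$, this gives an equivalence
\begin{equation}\label{translate}
\operatorname{Map}_*(U,\GL R)\simeq\operatorname{Map}_*(U,\Omega^\infty R),
\end{equation}
natural in $U$ and in the $E_\infty$ ring $R$.

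\subsection*{Results about Orientations}
Granting Theorem~\ref{vanishing}, the orientations follow at once.

\begin{proof}[Proof of Theorem~\ref{main}]
Since $2p-2\geq p$, (F2) and Theorem~\ref{vanishing} show that the composite $Y_{4p-4}\to\BGL S\to\BGL\EO$ is null. Now (F1) gives both the equivalence and the unital map.
\end{proof}

The same proof applies to $Y_{2p}$ and $\OS{\MU}{2p}$, which are treated by separate arguments in \cite{Ch}. The last sentence of Theorem~\ref{vanishing}, together with (F1), gives a multiplicative refinement.

\begin{cor}
Let $k\geq p$ and let $f\colon\OS{\MU}{2k}\to\BGL S$ be an infinite loop map. Then there is an $E_\infty$ ring map $Mf\to\EO$.
\end{cor}

\subsection*{Outline}
Section~\ref{sec-A} constructs $A$ and determines the $C_p$ action on its $E$-homology. Section~\ref{sec-split} splits the cohomology of the extended powers of $A$. Section~\ref{sec-filter} proves Theorem~\ref{vanishing}. Section~\ref{sec-example} contains the counterexample and is not used elsewhere.

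\section{The \texorpdfstring{$C_p$}{Cp} action on \texorpdfstring{$E\sm A$}{E smash A}}\label{sec-A}
Using (F3), let $B$ be the wedge summand of $(\Sigma\CP^{pn})_{(p)}$ with homology in degrees $2jn+1$ for $1\leq j\leq p$. Put $A=\Sigma B$. Thus $A$ has one $p$-local cell in each of the dimensions
\[2p,\quad 2p+2n,\quad\dots,\quad 2p+2n^2.\]

All group actions are Borel actions. An \emph{equivariant $E$-module} is a module over $E$ in the $\infty$-category of spectra with $C_p$ action. For a spectrum $Z$ with $C_p$ action, we give $E\sm Z$ the diagonal action and $F(Z,E)$ the conjugation action. The action on $A$ is trivial.

\begin{lem}\label{free}
For every $i\geq0$ there is an equivalence of equivariant $E$-modules
\[E\sm\Sigma^{2i}A\simeq E\sm (C_p)_+.\]
\end{lem}

\begin{proof}
In the subring $\mathbb Z_p[\zeta]$ of $\operatorname{End}(\Gamma)$, the element $(\zeta-1)^n$ is a unit multiple of $p$. Heights of endomorphisms add under composition, and $p$ has height $n$. So $\zeta-1$ has height one, and the power series of $\zeta$ is $x+ax^p+\cdots$ with $a\neq0$. The induced $\F_{p^n}$-algebra automorphism $\zeta_*$ of
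\[E^0(\CP^{pn})/\m=\F_{p^n}[x]/(x^{pn+1})\]
therefore satisfies
\[(\zeta_*-1)x^m=max^{m+n}+\text{higher terms}.\]

The module $\widetilde E^2(A)$ is free of rank $p$ over $E_0$ and is an equivariant summand of $\widetilde E^0(\CP^{pn})$. The projection $\Sigma^2\CP^{pn}\to A$ is null on $\Sigma^2\CP^{n-1}$ and is an isomorphism on $p$-local $H_{2p}$. Hence $\widetilde E^2(A)$ contains a class $e=x^n+\text{higher terms}$. Modulo $\m$,
\[(\zeta_*-1)^ne=n\cdot2n\cdots n^2\cdot a^nx^{pn}\neq0.\]
Since $(\zeta_*-1)^p=0$ modulo $\m$, the $p$ conjugates of $e$ are linearly independent modulo $\m$. By Nakayama's lemma they form a basis of $\widetilde E^2(A)$.

Multiplying $e$ by a unit of $E_*$ multiplies each conjugate by a unit. So $\widetilde E^0(\Sigma^{2i}A)$ also has a basis consisting of one free orbit, and the dual basis of $\widetilde E_0(\Sigma^{2i}A)$ is again a free orbit. A member of this orbit extends to a map of equivariant $E$-modules $E\sm(C_p)_+\to E\sm\Sigma^{2i}A$, which takes a basis to a basis.
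\end{proof}

\section{Splittings of extended powers}\label{sec-split}
The next lemma is a twisted form of the usual basis for the cohomology of a $p$th power, as used for wreath products in \cite{HKR,Hu}. The basis is made equivariant by a multiplicative norm, as in \cite{HHR}.

\begin{lem}\label{norm}
Let $Z$ be a space such that $E^*(Z)$ is free on a finite set $T\subset E^0(Z)$. Let $C_p$ permute the factors of $Z^p$ and $T^p$ cyclically. Then
\[F(Z^p_+,E)\simeq E\sm T^p_+\]
as equivariant $E$-modules. In particular, $F(Z^p_+,E)^{hC_p}$ is a finite product of copies of $E$ and $E^{hC_p}$.
\end{lem}

\begin{proof}
Put $R=F(Z^p_+,E)$. This is an $E_\infty$ ring with $C_p$ action. The smash product is the coproduct of $E_\infty$ rings, so $R^{\sm p}$, with $C_p$ acting only by permuting the factors, is the free $E_\infty$ ring with $C_p$ action on the underlying ring of $R$. The counit is an equivariant map $R^{\sm p}\to R$ which is $\zeta^j$ on the $j$th factor.

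Let $\mathrm{pr}_0,\dots,\mathrm{pr}_{n}\colon Z^p\to Z$ be the projections. Pulling back along $\mathrm{pr}_0$ gives a map of spectra $T_+\to R$, and hence an equivariant map
\[T^p_+=(T_+)^{\sm p}\longrightarrow R^{\sm p}\longrightarrow R,\qquad
(t_0,\dots,t_n)\longmapsto\prod_{j=0}^n\mathrm{pr}_j^*(\zeta_*^jt_j).\]
Each set $\zeta_*^jT$ is a basis of $E^*(Z)$. By the K\"unneth formula, these products are a basis of $E^*(Z^p)$. So the $E$-linear extension $E\sm T^p_+\to R$ is an equivalence. On homotopy fixed points, a fixed point of $T^p$ contributes $E^{hC_p}$ and a free orbit contributes $E$.
\end{proof}

\begin{defn}
An \emph{$A$-wedge} is a finite wedge of spaces $\Sigma^{2i}A$ with $i\geq0$. A spectrum $Z$ is \emph{unobstructed} if $[Z,\bgl\EO]=0$.
\end{defn}

Wedges and retracts of unobstructed spectra are unobstructed.

\begin{prop}\label{split}
If $V$ is an $A$-wedge, then $F(\PP V,E^{hC_p})$ is a product of copies of $E$ and $E^{hC_p}$. Consequently $\widetilde{\EO}{}^1(D_rV)=0$ for all $r$.
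\end{prop}

\begin{proof}
Let $I$ index the summands of $V$. Lemma~\ref{free} gives an equivariant equivalence $E\sm V\simeq E\sm(C_p\times I)_+$. The functor $E\sm-$ from spectra with $C_p$ action to equivariant $E$-modules is symmetric monoidal and preserves colimits, so it commutes with forming free $E_\infty$ algebras. Therefore
\[E\sm\PP V\simeq E\sm\PP\bigl((C_p\times I)_+\bigr)\]
as equivariant $E$-modules.

For a set $J$, the spectrum $\PP(J_+)$ is $\Sigma^\infty_+$ of the groupoid of finite sets over $J$, naturally in $J$. Let $\mathcal F$ be the groupoid of finite sets over $I$. Its components are classifying spaces of finite products of symmetric groups. The groupoid of finite sets over $C_p\times I$ is $\mathcal F^p$, with $C_p$ permuting the factors. Taking equivariant $E$-module maps into $E$ now gives
\[F(\PP V,E^{hC_p})\simeq F(\mathcal F^p_+,E)^{hC_p}.\]

The right side is a product over the $C_p$-orbits of components of $\mathcal F^p$. A free orbit contributes $F(BH_+,E)$, where $H$ is a finite product of symmetric groups. This is a finite product of copies of $E$ by (F4). A fixed component has the form $(BH)^p$ with the cyclic action, and (F4) lets us apply Lemma~\ref{norm} to it. This proves the first claim.

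Both $E$ and $E^{hC_p}$ have $\pi_{-1}=0$, the latter by \eqref{gap}. The second claim follows because $F(D_rV,\EO)$ is a retract of $F(\PP V,E^{hC_p})$.
\end{proof}

\begin{cor}\label{free-unobstructed}
If $V$ is an $A$-wedge, then $\PP V$ is unobstructed.
\end{cor}

\begin{proof}
The summand $D_0V=S$ is unobstructed since $\pi_0\bgl\EO=0$. Let $r\geq1$. Because $A=\Sigma B$, we can write $V=\Sigma U$ with $U$ a connected space. The permutation representation of $\Sigma_r$ splits as $\mathbb R\oplus\bar\rho$, so $D_rV=\Sigma W$ for the connected space
\[W=(E\Sigma_r)_+\sm_{\Sigma_r}\bigl(S^{\bar\rho}\sm U^{\sm r}\bigr).\]
By \eqref{translate} and Proposition~\ref{split}, there are bijections
\[[D_rV,\bgl\EO]\cong[W,\GL\EO]_*\cong[W,\Omega^\infty\EO]_*\cong\widetilde{\EO}{}^1(D_rV)=0.\qedhere\]
\end{proof}

\section{Wilson spaces are unobstructed}\label{sec-filter}
A \emph{filtration} of a spectrum $Z$ is a sequence $0=Z_{-1}\to Z_0\to Z_1\to\cdots$ with colimit $Z$. Its \emph{layers} are the cofibers $Z_r/Z_{r-1}$.

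\begin{lem}\label{layers}
A spectrum that has a filtration with unobstructed layers is unobstructed.
\end{lem}

\begin{proof}
Consider a map $Z\to\bgl\EO$. The obstruction to extending a given nullhomotopy from $Z_{r-1}$ to $Z_r$ lies in $[Z_r/Z_{r-1},\bgl\EO]=0$. Successive extensions define a nullhomotopy on the colimit.
\end{proof}

The next lemma is the standard filtration of an $E_\infty$ cell attachment. Its first step is the multiplicative form of the Snaith splitting \cite{Sn,Ku}.

\begin{lem}\label{attach}
Let $U$ be a connected pointed space, and let $U\to X'\to X$ be a cofiber sequence of connective spectra. Then $S[X]$ has a filtration whose zeroth stage is $S[X']$ and whose $r$th layer is $S[X']\sm D_r(\Sigma U)$.
\end{lem}

\begin{proof}
By (F1), the $E_\infty$ rings $S[U]$ and $\PP U$ corepresent the two sides of \eqref{translate}, so they are equivalent. Naturality for $U\to*$ shows that the equivalence respects their augmentations to $S$. The left adjoint $S[-]$ preserves pushouts, so
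\[S[X]\simeq S[X']\sm_{\PP U}S.\]

Form this pushout in filtered $E_\infty$ rings. Give $S[X']$ and $S$ the constant filtrations starting in degree $0$, and give $U$ the constant filtration starting in degree $1$. The colimit functor and the associated graded functor are symmetric monoidal and preserve colimits. Hence we obtain a filtration of $S[X]$, and its associated graded is the corresponding pushout of graded rings. In that pushout the map $U\to S[X']$ is null, since its source lies in degree $1$ and its target in degree $0$. The associated graded is therefore
\[S[X']\sm(S\sm_{\PP U}S)\simeq S[X']\sm\PP(\Sigma U),\]
with $S[X']\sm D_r(\Sigma U)$ in degree $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{vanishing}]
Put $X=\MU\sm\Sigma^{2k-2p}A$. The spectrum $\MU$ has finitely many cells in each nonnegative even dimension and no others. Its skeleta express $X$ as the colimit of a sequence $0=X_0\to X_1\to\cdots$ with cofiber sequences
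\[U_j\longrightarrow X_j\longrightarrow X_{j+1},\]
where $U_j$ is a finite wedge of copies of $\Sigma^{2(j+k-p)}B$. Since $k\geq p$, each $U_j$ is a connected space, and $V_j=\Sigma U_j$ is an $A$-wedge.

We claim that $S[X_j]\sm\PP V$ is unobstructed for every $j$ and every $A$-wedge $V$. For $j=0$ this is Corollary~\ref{free-unobstructed}. By Lemma~\ref{attach}, $S[X_{j+1}]\sm\PP V$ has a filtration whose layers are summands of
\[S[X_j]\sm\PP V_j\sm\PP V\simeq S[X_j]\sm\PP(V_j\vee V).\]
The claim follows by induction and Lemma~\ref{layers}.

The cofiber of $S[X_j]\to S[X_{j+1}]$ is filtered by the spectra $S[X_j]\sm D_rV_j$ with $r\geq1$. These are unobstructed by the claim, so the cofiber is unobstructed. Since $S[X_0]=S$ is unobstructed, Lemma~\ref{layers} shows that $S[X]=\operatorname{colim}S[X_j]$ is unobstructed. In other words, every map $\Omega^\infty X\to\BGL\EO$ is null. The spectrum $X$ is unobstructed as well, since it is filtered by the spectra $V_j=D_1V_j$.

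The cells of $A$ are even dimensional, so $X$ is a wedge of shifts of $\MU_{(p)}$, one for each cell. The bottom cell gives a summand $\Sigma^{2k}\MU_{(p)}$. Passing to retracts proves the $p$-local form of both statements.

It remains to remove the localization. For a $2$-connective spectrum $Z$, we have $[Z,\bgl\EO]=[Z,\tau_{\geq2}\bgl\EO]$. The spectrum $\tau_{\geq2}\bgl\EO$ is $p$-complete, because its nonzero homotopy groups are homotopy groups of the $p$-complete spectrum $\EO$. So $[Z,\bgl\EO]$ is unchanged by mod $p$ homology equivalences of $2$-connective spectra. Apply this to $\Sigma^{2k}\MU\to\Sigma^{2k}\MU_{(p)}$, and to the maps from $\OS{\MU}{2k}$ to its localization and its completion.
\end{proof}

\section{Sparsity does not imply orientability}\label{sec-example}
In this section spaces and spheres are $p$-local.

\begin{prop}\label{example}
There is a space $Z$ whose cells, apart from the basepoint, have dimensions $2n(pn+j)$ for $0\leq j<n$, and a sphere bundle $f\colon Z\to\BGL S$ that is not $\EO$-orientable.
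\end{prop}

\begin{proof}
Let $d=2n(pn-1)$ be the degree of $\beta_1^n$. Collapse the bottom cell of $B$ and put
\[W=\Sigma^{d-2p}(B/S^{2p-1}),\qquad Z=\Sigma W.\]
The cells of $Z$ have the stated dimensions, and there is a cofiber sequence
\[W\xrightarrow{\ \partial\ }S^d\longrightarrow\Sigma^{d-2p}A.\]
By \eqref{translate}, the stable map $\beta_1^n\partial\colon W\to S$ corresponds to a pointed map $W\to\GL S$. Let $f\colon Z\to\BGL S$ be its adjoint.

Suppose that $f$ is $\EO$-orientable. By (F1) and \eqref{translate}, the image of $\beta_1^n\partial$ in $\widetilde{\EO}{}^0(W)$ is zero. Hence $\beta_1^n\colon S^d\to E^{hC_p}$ extends to a class
\[y\in\pi_0F(\Sigma^{d-2p}A,E^{hC_p}).\]
By Lemma~\ref{free}, this function spectrum is equivalent to $E$. Its homotopy is torsion free, so $\beta_1y=0$. Restricting to $S^d$ shows that $\beta_1^{n+1}=0$ in $\pi_*E^{hC_p}$. But $n+1\leq n^2$, so by (F5) the permanent cycle $\beta^{n+1}$ is not a boundary. This is a contradiction.
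\end{proof}

At $p=3$ the space is $S^{24}\cup_{\alpha_1}e^{28}$, and the obstruction is the Toda bracket $\langle\beta_1^2,\alpha_1,\alpha_1\rangle$ formed in $\pi_{27}\EO$.

\end{document}
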